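\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Amp}{Amp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\dVol}{\mathrm{dVol}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bdy}{\partial^\circ\!\Amp_c(X)}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[A short construction of canonical currents and heights]{A short construction of canonical currents and heights on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

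\begin{abstract}
For a projective K3 surface of Picard rank at least three without $(-2)$-curves, Filip and Tosatti attached a positive current and a height to every point of a blown-up boundary of the ample cone, continuously and equivariantly.
We prove both theorems by one short argument.
It combines an a priori bound on the orbit of a K\"ahler form, or of an ample height, with averaging along the individual fibers of an elliptic fibration.
No estimates for degenerating families of curves are needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An automorphism of a projective surface that expands a nef class singles out a closed positive current in that class.
Over a number field it also singles out a height function.
On K3 surfaces these objects were introduced by Cantat \cite{Can} and Silverman \cite{Sil}.
Both exist because the automorphism rescales the class while preserving the supremum norm of functions.

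When the automorphism group is a lattice, the expanded classes are dense in the boundary of the ample cone.
Filip and Tosatti \cite{FT} proved that the corresponding currents and heights extend to continuous families.
The purpose of this note is to give a simpler proof.

\subsection{Main results}

Let $X$ be a K3 surface as in \S\ref{sssec:assumptions}.
The space $\bdy$ is the boundary of the ample cone with all its rational rays blown up, see \S\ref{sssec:boundary}.
Each of its points has a class in $\NS(X)_\bR$.
The following are the two main theorems of \cite{FT}.

\begin{theoremintro}[Canonical currents]\label{thm:currents}
There is exactly one weakly continuous map $\eta$ that assigns to each $z\in\bdy$ a closed positive $(1,1)$-current in the class of $z$.
It commutes with $\Aut(X)$ and with scaling by $\bR_{>0}$.
Each $\eta(z)$ has continuous potentials, and these vary continuously with $z$ in the $C^0$ norm.
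\end{theoremintro}

\begin{theoremintro}[Canonical heights]\label{thm:heights}
Let $X$ be defined over a number field $k$.
There is exactly one map $h^{can}$ that assigns to each $z\in\bdy$ a height on $X(\bar k)$ in the class of $z$, commutes with $\Aut(X)$ and with scaling, and makes $z\mapsto h^{can}(z;p)$ continuous for every $p\in X(\bar k)$.
These heights are non-negative.
\end{theoremintro}

\noindent Existence is Theorem~\ref{thm:main}, and uniqueness is proved in \S\ref{ssec:uniqueness}.
We also recover the formula at rational points, the description by limits of orbits, and the agreement with the objects of Cantat and Silverman.

\subsubsection*{The argument}
We treat currents and heights together, in three steps.
\begin{enumerate}
\item The fiber class of an elliptic fibration has a representative pulled back from the base, which fiberwise translations fix.
Telescoping then shows that these translations grow at most quadratically.
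The quadratic term is given by Birkhoff averages, which converge on each fiber for elementary reasons.
For currents, compactness of the base makes the convergence uniform.
\item Along the $\Aut(X)$-orbit of one ample representative, the potential is bounded by a constant times the size of the class.
Indeed, a record value $R$ of the ratio satisfies $R\le C+R/2$.
\item By this bound, the closure of the rescaled orbit has exactly one element over each irrational boundary class.
This element is the canonical current or height, and step (1) computes its limits at the rational points.
\end{enumerate}

\subsection{Context and related works}

\subsubsection*{Relation to the work of Filip--Tosatti}
The statements, the blown-up boundary, and the device of measuring potentials against a linear family of representatives all come from \cite{FT}.
The proof there first constructs ``preferred'' representatives on the total space of an elliptic fibration.
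For currents this uses a uniform bound on the Green functions of the degenerating fibers, after Cheng--Li and Yoshikawa, and elliptic estimates near the singular fibers.
For heights it uses the Tate--Silverman theory of variation of the canonical height, and the normalized graph of fiberwise multiplication.
The proof then codes geodesic rays by infinite words and compares the resulting series term by term.

Step (1) replaces the preferred representatives, and steps (2) and (3) replace the coding and the series.
Our proofs use no result of \cite{FT}.
We do not reprove its auxiliary theorems on preferred representatives.

The closest precursor of step (1) is a remark in \cite[\S3.2]{FT}.
Following Tate \cite{Tat}, it uses Birkhoff sums to show that the limiting potential is bounded, but does not obtain its continuity.
Our passage to uniform convergence adapts the classical argument for uniquely ergodic maps, for which see \cite{Oxt}.

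\subsubsection*{Work of Cantat--Dujardin and Sibony--Verbitsky}
Cantat and Dujardin \cite[\S6]{CD} constructed currents with continuous potentials in the limit classes of almost all random products of automorphisms, and proved their uniqueness.
Uniqueness in every irrational class is due to Sibony and Verbitsky, see \cite[Thm.~4.3.1]{FT} and \cite{SSV}.
Proposition~\ref{prop:rigidity} is the diameter argument of these authors.
It needs only recurrence of geodesics, where \cite{FT} appeals to Dani's theorem.

\subsubsection*{Recent work}
Cao \cite{Cao} proved that parabolic limit currents have continuous potentials for arbitrary singular fibers, using estimates for small eigenvalues.
Fu and Ouyang \cite{FO} obtained uniqueness and bounded potentials on certain faces of the nef cone with a cocompact group action, allowing $(-2)$-curves.

\subsection{Assumptions}

\subsubsection{Standing assumptions}\label{sssec:assumptions}
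As in \cite{FT}, the K3 surface $X$ is complex projective, has Picard rank $\rho\ge3$, and contains no $(-2)$-curves.
When heights are discussed, $X$ is defined over a number field $k\subset\bar k\subset\bC$.
Divisors and automorphisms are then taken over $\bar k$, which gives the same groups $\NS(X)$ and $\Aut(X)$ as over $\bC$.

\section{Hyperbolic geometry of the ample cone}

\subsubsection*{Outline of section}
We list the classical facts that we use and deduce two ways of making a class small.
Lemma~\ref{lem:contraction} applies to irrational boundary classes, and Lemma~\ref{lem:reduction} applies near rational ones.

\subsection{Groups and cones}

\subsubsection{Setup}
Put $\Gamma=\Aut(X)$ and $V=\NS(X)_\bR$, with $\Gamma$ acting by pushforward.
Let $\partial\Amp(X)$ be the boundary of the ample cone with the origin removed.
A class in it is \emph{rational} if it is proportional to an integral class, and \emph{irrational} otherwise.
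The letter $E$ always denotes a primitive integral class in $\partial\Amp(X)$.

Fix an integral ample class $H$, and give $V$ the Euclidean norm
\[
|v|^2=2(v\cdot H)^2/H^2-v^2.
\]
For any fixed ample class $L$, the functions $|v|$ and $v\cdot L$ are comparable on the nef cone.

\subsubsection{Classical facts}\label{sssec:facts}
The standing assumptions imply the following.
\begin{enumerate}
\item[(a)] The ample cone is a component of $\{v^2>0\}$.
The map $\Gamma\to\mathrm O(\NS(X))$ has finite kernel, and its image has finite index; see \cite{Ste} and \cite[Ch.~8, 15]{Huy}.
Hence $\Gamma$ acts properly, with finite covolume, on the hyperbolic space $\{v\in\Amp(X): v^2=1\}$, and its parabolic fixed points are rational.
\item[(b)] As for any lattice, the attracting fixed points of hyperbolic elements are dense in the sphere at infinity.
A geodesic ray that does not end at a parabolic fixed point returns to a compact subset of the quotient at arbitrarily large times.
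See \cite[Ch.~12]{Rat}.
\item[(c)] Each $E$ is the fiber class of a genus one fibration $\pi\colon X\to\bP^1$.
The singular fibers are irreducible rational curves with one node or one cusp.
There are at least $12$ of them, since $X$ has Euler number $24$.
See \cite[Ch.~2, 11]{Huy}.
\end{enumerate}

\begin{lemma}[Contraction of irrational classes]\label{lem:contraction}
If $v\in\partial\Amp(X)$ is irrational, then $\inf_{\gamma\in\Gamma}|\gamma v|=0$.
\end{lemma}

\begin{proof}
Choose $v'\in\partial\Amp(X)$ with $2v\cdot v'=1$.
Applying (b) to the geodesic $e^tv+e^{-t}v'$ gives $t_n\to+\infty$ and $\gamma_n\in\Gamma$ for which $\gamma_n(e^{t_n}v+e^{-t_n}v')$ is bounded.
Pair with $H$ and use $\gamma_nv'\cdot H\ge0$ to get $\gamma_nv\cdot H=O(e^{-t_n})$.
\end{proof}

\subsection{Cusps and boundaries}

\subsubsection{Coordinates at a cusp}
Given $E$, let $F$ be the isotropic vector in the span of $E$ and $H$ with $E\cdot F=1$.
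The subspace $W=\{E,F\}^\perp\cong E^\perp/E$ is defined over $\mathbb Q$, and $|x|^2=-x^2$ for $x\in W$.
We write classes as
\[
v=aE+x+bF,\qquad x\in W,\qquad b=v\cdot E,\qquad v^2=2ab-|x|^2.
\]
The additive group $W$ acts on $V$ by the isometries
\begin{equation}\label{eq:transvection}
\tau_\xi v=v+(v\cdot E)\,\xi-(v\cdot\xi)\,E+\tfrac12|\xi|^2(v\cdot E)\,E .
\end{equation}
In coordinates, $\tau_\xi$ preserves $b$ and replaces $x$ by $x+b\xi$.

\subsubsection{The blown-up boundary}\label{sssec:boundary}
The space $\bdy$ is the inverse limit of the real blow-ups of $\partial\Amp(X)$ along finite sets of rational rays.
Its points are the irrational classes and the pairs $(\lambda E,[\xi])$ with $\lambda>0$ and $[\xi]\in\bP(W)$.
It is metrizable, the irrational classes are dense in it, and $\Gamma$ and $\bR_{>0}$ act by homeomorphisms.

Near the ray of $E$, the pair $(a,x)$ gives coordinates on $\partial\Amp(X)$, and the ray is $\{x=0\}$.
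So a sequence of irrational classes $v_n=a_nE+x_n+b_nF$ converges
\begin{itemize}
\item to an irrational class $v$ if and only if $v_n\to v$ in $V$;
\item to $(\lambda E,[\xi])$ if and only if $v_n\to\lambda E$ in $V$ and $[x_n]\to[\xi]$ in $\bP(W)$.
\end{itemize}
We use the same conditions to define convergence of ample classes to a point of $\bdy$.

\begin{lemma}[Reduction at a cusp]\label{lem:reduction}
Fix an ample class $L$ and a lattice $\Lambda\subset W$.
Suppose that $v_n=a_nE+x_n+b_nF$ tends to $\lambda E$ with $\lambda>0$, and that each $v_n$ is an irrational boundary class or lies in $\bR_{>0}\Gamma L$.
Then $b_n>0$, and there are $\xi_n\in\Lambda$ and a bounded sequence $w_n\in V$ with
\[
v_n=b_n\tau_{\xi_n}w_n,\qquad w_n\cdot E=1,\qquad |\xi_n|\to\infty,\qquad b_n|\xi_n|^2\to2\lambda.
\]
If $[x_n]\to[\xi]$ in $\bP(W)$, then also $[\xi_n]\to[\xi]$.
\end{lemma}

\begin{proof}
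We have $b_n>0$ because $v_n$ is nef and not proportional to $E$.
The numbers $\gamma L\cdot E=L\cdot\gamma^{-1}E$ are bounded away from zero, since $\gamma^{-1}E$ is a nonzero integral nef class.
Hence $v^2=O((v\cdot E)^2)$ on $\bR_{>0}\Gamma L$.
Boundary classes have square zero, so $v_n^2=O(b_n^2)$ in either case.

Let $\xi_n$ be a point of $\Lambda$ nearest to $x_n/b_n$, and put $w_n=b_n^{-1}\tau_{-\xi_n}v_n$.
Then $w_n=a_n'E+y_n+F$, where $y_n=x_n/b_n-\xi_n$ is bounded.
Also $2a_n'-|y_n|^2=v_n^2/b_n^2$ is bounded, so $w_n$ is bounded.
Finally, $b_n\to0$ and
\[
b_n|x_n/b_n|^2=2a_n-v_n^2/b_n\longrightarrow2\lambda .
\]
Thus $|x_n/b_n|\to\infty$, and the remaining claims follow from $\xi_n=x_n/b_n+O(1)$.
\end{proof}

\section{Elliptic fibrations, currents and heights}

\subsubsection*{Outline of section}
In \S\ref{ssec:framework} we introduce a notation that covers both currents and heights.
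In \S\ref{ssec:parabolic} we find the leading term of a large parabolic automorphism.
The two settings need separate arguments only in Proposition~\ref{prop:averages}.

\subsection{A common framework}\label{ssec:framework}

\subsubsection{Setup}
In each setting there is an exact sequence of $\Gamma$-modules
\[
0\longrightarrow B\longrightarrow Z\xrightarrow{\ T\mapsto[T]\ }V\longrightarrow0,
\]
where $B$ is a Banach space of functions with the supremum norm.

For \emph{currents}, $Z$ consists of the closed real $(1,1)$-currents with continuous local potentials and class in $V$.
Let $\dVol$ be the $\Gamma$-invariant probability measure given by the holomorphic $2$-form.
We identify $dd^c\phi$ with $\phi$, normalized by $\int_X\phi\,\dVol=0$.
So $B$ is the space of continuous functions of mean zero.

For \emph{heights}, $Z$ consists of the Weil heights $X(\bar k)\to\bR$ of classes in $V=\Pic(X)_\bR$, and $B$ is the space of bounded functions; see \cite[Ch.~2]{Ser}.
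A height determines its class, because a nonzero class has nonzero degree on some curve, and its heights are unbounded there.

In both settings $\Gamma$ acts on functions by $\gamma\phi=\phi\circ\gamma^{-1}$, so \emph{the action on $B$ is isometric}.
We call $T\in Z$ \emph{positive} if it is a positive current, respectively a non-negative function.

\subsubsection{Norms and topology}
Fix a linear section $A\colon V\to Z$ and set
\[
\norm{A(v)+\phi}=|v|+\sup|\phi|\qquad(v\in V,\ \phi\in B).
\]
Then $Z$ is a Banach space, and each $\gamma\in\Gamma$ is a bounded operator on it.
Another choice of $A$ gives an equivalent norm.

For currents, \emph{convergence} in $Z$ means convergence in this norm, which is $C^0$ convergence of potentials.
For heights, it means convergence of the classes and of the values at every point of $X(\bar k)$.
We say ``in norm'' when the norm is meant in both settings.

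\subsection{Parabolic automorphisms}\label{ssec:parabolic}

\subsubsection{Setup}\label{sssec:parabolic}
Fix $E$ and its fibration $\pi\colon X\to\bP^1$, with fibers $X_t$.
Constants in this subsection may depend on $E$.
Choose a basis $e_1,\dots,e_r$ of $W$ consisting of integral classes.
Since $\NS(X)$ is even, each $\tau_{e_i}$ preserves it.
By \S\ref{sssec:facts}(a), after replacing $e_i$ by a multiple, $\tau_{e_i}$ is induced by some $g_i\in\Gamma$.

The automorphism $g_i$ permutes the singular fibers, of which there are more than two.
So a power of it acts trivially on $\bP^1$, and the twelfth power of that acts on every smooth fiber by a translation.
Replace $g_i$ by this power, and $e_i$ by the corresponding multiple.
The $g_i$ now commute.
For $\xi=\sum n_ie_i$ in the lattice $\Lambda=\bigoplus\bZ e_i$, the automorphism
\[
g_\xi=g_1^{n_1}\cdots g_r^{n_r}
\]
acts on $V$ as $\tau_\xi$.

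Let $\theta\in Z$ be the pullback by $\pi$ of the Fubini--Study form, respectively of the standard height.
It has class $E$ and is fixed by every $g_\xi$.
Passing to an equivalent norm, we assume in this subsection that $A(E)=\theta$.
Put
\[
Z_0=\{\alpha\in Z:[\alpha]\cdot E=0\},\qquad Z_1=\bR\theta\oplus B.
\]
Then $g_\xi$ acts isometrically on $Z_1$, and \eqref{eq:transvection} gives
\[
(g_\xi-1)Z\subset Z_0,\qquad (g_\xi-1)Z_0\subset Z_1.
\]

\begin{proposition}[Quadratic growth]\label{prop:growth}
There is a constant $C$ such that for all $\xi\in\Lambda$, $\alpha\in Z_0$ and $T\in Z$,
\[
\norm{g_\xi\alpha}\le C(1+|\xi|)\norm{\alpha},\qquad
\norm{g_\xi T}\le C(1+|\xi|)^2\norm{T}.
\]
\end{proposition}

\begin{proof}
Write $g_\xi=\sigma_1\cdots\sigma_N$ with $N=O(|\xi|)$ and each $\sigma_j\in\{g_1^{\pm1},\dots,g_r^{\pm1}\}$.
Then
\[
g_\xi T-T=\sum_{j=1}^N\sigma_1\cdots\sigma_{j-1}(\sigma_jT-T),
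\]
and $\norm{\sigma_jT-T}=O(\norm T)$.
If $T\in Z_0$, the differences $\sigma_jT-T$ lie in $Z_1$, where the action is isometric.
This gives the first bound.
In general they lie in $Z_0$, so the first bound gives the second.
\end{proof}

\subsubsection{Convention on error terms}
Let $\norm{\cdot}_Y$ be the seminorm obtained from $\norm\cdot$ by taking the supremum only over $Y$.
For currents take $Y=X$.
For heights let $Y$ be any one fiber $X_t(\bar k)$.
All $o(\cdot)$ terms below refer to $\norm\cdot_Y$, and for heights no uniformity in $t$ is claimed.
The $g_\xi$ preserve $\norm\cdot_Y$ on $Z_1$, and convergence for all these seminorms implies convergence in $Z$.

\begin{proposition}[Fiberwise averages]\label{prop:averages}
For every $\alpha\in Z_0$ and every $i$, there is an element $P_i(\alpha)\in Z_1$, fixed by all the $g_\xi$, such that
\[
g_i^n\alpha-\alpha=nP_i(\alpha)+o(|n|)\qquad\text{as }n\to\pm\infty.
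\]
\end{proposition}

\begin{proof}
Write $g=g_i$ and $g\alpha-\alpha=c\theta+f$ with $f\in B$.
For $n\ge1$ we have
\[
g^n\alpha-\alpha=nc\theta+S_nf,\qquad S_nf:=f+gf+\dots+g^{n-1}f.
\]
We claim that for each fiber there is a constant $u(t)$ with
\begin{equation}\label{eq:fiber}
S_nf=n\,u(t)+O_t(1)\quad\text{on }X_t,
\end{equation}
where the error is bounded independently of $n$ and of the point of $X_t$.
Let $D$ be the normalization of $X_t$.
It is a connected smooth curve, $g$ lifts to it, and $\alpha$ has degree zero on it.

For currents, $\alpha|_D=dd^c\psi$ with $\psi$ continuous, while $\theta|_D=0$.
So $f-(g\psi-\psi)$ is harmonic on $D$, hence equal to a constant $u(t)$.
Summing gives $S_nf=nu(t)+g^n\psi-\psi$ on $D$.

For heights, $\theta$ is constant on $D$.
If $D\cong\bP^1$, then $\alpha|_D$ is bounded.
Otherwise $D$ is an elliptic curve, after a choice of origin, and $g$ is a translation.
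By the N\'eron--Tate theorem \cite[Ch.~3]{Ser}, the degree zero height $\alpha|_D$ is a homomorphism $D(\bar k)\to\bR$ plus a bounded function.
In both cases $g^n\alpha-\alpha=n\cdot\mathrm{const}+O_t(1)$ on $D$.
This proves \eqref{eq:fiber}.

Thus $S_nf/n\to u\circ\pi$ uniformly on each fiber, and $|u|\le\sup|f|$.
For heights this is all we need, and $u\circ\pi\in B$.

For currents we show that the convergence is uniform on $X$.
Given $\varepsilon>0$ and $t$, choose $m$ with $|S_mf/m-u(t)|<\varepsilon$ on $X_t$.
Since $S_mf$ is continuous and $\pi$ is proper, the same inequality holds on $\pi^{-1}(U)$ for some neighborhood $U$ of $t$.
This set is $g$-invariant.
Cutting $S_nf$ into blocks of length $m$ and a remainder therefore gives
\[
|S_nf/n-u(t)|\le\varepsilon+\frac{2m}{n}\sup|f|\quad\text{on }\pi^{-1}(U).
\]
Finitely many such $U$ cover $\bP^1$.
So $S_nf/n$ is uniformly Cauchy, and its limit $u\circ\pi$ lies in $B$.

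Put $P_i(\alpha)=c\theta+u\circ\pi$, which every $g_\xi$ fixes.
This settles $n\to+\infty$.
For the other direction, apply $g^{-n}$ to $g^n\alpha-\alpha-nP_i(\alpha)\in Z_1$.
\end{proof}

\begin{proposition}[The leading term]\label{prop:leading}
There is a homogeneous quadratic polynomial map $Q_E\colon W\to Z$ such that
\[
g_\xi T=\tfrac12Q_E(\xi)+o(|\xi|^2)\qquad\text{as }\xi\to\infty\text{ in }\Lambda,
\]
uniformly for $T$ in any norm-bounded subset of $\{T\in Z:[T]\cdot E=1\}$.
\end{proposition}

\begin{proof}
Two such $T$ differ by a bounded element of $Z_0$.
By Proposition~\ref{prop:growth}, it is therefore enough to treat a single $T$.
For fixed $\alpha\in Z_0$, Proposition~\ref{prop:averages} gives
\begin{equation}\label{eq:linear}
g_1^{n_1}\cdots g_r^{n_r}\alpha
=\alpha+\sum_jg_1^{n_1}\cdots g_{j-1}^{n_{j-1}}(g_j^{n_j}\alpha-\alpha)
=\sum_jn_jP_j(\alpha)+o(N)
\end{equation}
as $N\to\infty$, uniformly for $|n_1|,\dots,|n_r|\le N$.

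Now let $\xi=\sum n_ie_i$, $N=\max|n_i|$, and $\alpha_i=g_iT-T\in Z_0$.
Then
\[
g_\xi T=T+\sum_i\sum_{m=0}^{n_i-1}g_1^{n_1}\cdots g_{i-1}^{n_{i-1}}g_i^m\alpha_i,
\]
where for $n_i<0$ the inner sum means $-\sum_{m=n_i}^{-1}$.
Apply \eqref{eq:linear} to each of these at most $rN$ terms.
Since $\sum_m1=n_i$ and $\sum_mm=n_i(n_i-1)/2$ for either sign of $n_i$, we obtain
\[
g_\xi T=\sum_{j<i}n_in_jP_j(\alpha_i)+\frac12\sum_in_i^2P_i(\alpha_i)+o(N^2).
\]
The quadratic part, with the $n_i$ allowed to be real, defines $\frac12Q_E$.
\end{proof}

\section{Boundary currents and heights}

\subsubsection*{Outline of section}
We state the existence theorem in \S\ref{ssec:existence} and deduce it from the a priori bound of Proposition~\ref{prop:bound}.
Uniqueness, and the comparison with earlier constructions, follow in \S\ref{ssec:uniqueness}.

\subsection{Existence}\label{ssec:existence}

\begin{theorem}[Continuous family on the boundary]\label{thm:main}
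In each of the two settings of \S\ref{ssec:framework}, there is a continuous map $\eta\colon\bdy\to Z$ with the following properties.
\begin{enumerate}
\item[(i)] Each $\eta(z)$ is positive and lies in the class of $z$.
\item[(ii)] The map $\eta$ commutes with $\Gamma$ and with scaling.
\item[(iii)] At rational points, $\eta(\lambda E,[\xi])=\lambda\,Q_E(\xi)/|\xi|^2$.
\item[(iv)] If $T_0\in Z$ has ample class, $s_n>0$, $\gamma_n\in\Gamma$, and $s_n\gamma_n[T_0]\to z\in\bdy$, then $s_n\gamma_nT_0\to\eta(z)$.
\end{enumerate}
\end{theorem}

\subsubsection{Setup}
Fix $T_0\in Z$ with ample class $L$, and let $K$ be the norm closure of $\bR_{>0}\Gamma T_0$.
It is invariant under $\Gamma$ and under scaling.

Let $T\in Z$ have class $v$, and let $\gamma\in\Gamma$.
The element $\gamma^{-1}T-A(\gamma^{-1}v)$ lies in $B$, and its norm is at most $\norm{\gamma^{-1}T}$.
Since $\gamma$ is an isometry of $B$, we get
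\begin{equation}\label{eq:basic}
\norm{T-\gamma A(\gamma^{-1}v)}\le\norm{\gamma^{-1}T}.
\end{equation}

\begin{proposition}[A priori bound]\label{prop:bound}
There is a constant $C$ such that $\norm T\le C\,|[T]|$ for all $T\in K$.
\end{proposition}

\begin{proof}
We must show that $R(\gamma)=\norm{\gamma T_0}/|\gamma L|$ is bounded on $\Gamma$.
Suppose it is not.
By properness, only finitely many $\gamma$ satisfy $|\gamma L|\le n$; let $\gamma_n$ maximize $R$ among them.
Then $R_n:=R(\gamma_n)\to\infty$, and hence $|\gamma_nL|\to\infty$.
Put $T_n=\gamma_nT_0/|\gamma_nL|$, so that $\norm{T_n}=R_n$.
The classes $v_n=[T_n]$ are unit vectors with $v_n^2\to0$.
Along a subsequence they converge to some $v\in\partial\Amp(X)$.

We claim that there are $\sigma_n\in\Gamma$ such that, for large $n$,
\[
|\sigma_n^{-1}v_n|\le\tfrac12
\qquad\text{and}\qquad
\norm{\sigma_nA(\sigma_n^{-1}v_n)}=O(1).
\]
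If $v$ is irrational, Lemma~\ref{lem:contraction} gives $\sigma$ with $|\sigma^{-1}v|<\frac12$, and we take $\sigma_n=\sigma$.
If $v=\lambda E$, apply Lemma~\ref{lem:reduction} with the lattice of \S\ref{sssec:parabolic} and take $\sigma_n=g_{\xi_n}$.
Then $\sigma_n^{-1}v_n=b_nw_n\to0$, and by Proposition~\ref{prop:growth} the second quantity is $O(b_n|\xi_n|^2)=O(1)$.

The first condition gives $|\sigma_n^{-1}\gamma_nL|\le|\gamma_nL|\le n$.
So the maximality of $\gamma_n$ yields
\[
\norm{\sigma_n^{-1}T_n}=R(\sigma_n^{-1}\gamma_n)\,|\sigma_n^{-1}v_n|\le R_n/2.
\]
Now \eqref{eq:basic} gives $R_n\le O(1)+R_n/2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Irrational points.}
Let $v$ be irrational, and suppose that $T_n\in K$ and $[T_n]\to v$.
For each fixed $\gamma$, inequality \eqref{eq:basic} and Proposition~\ref{prop:bound} give
\[
\limsup_{n\to\infty}\norm{T_n-\gamma A(\gamma^{-1}v)}\le C|\gamma^{-1}v|.
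\]
By Lemma~\ref{lem:contraction}, the right side can be made arbitrarily small.
So $T_n$ is Cauchy in norm, and its limit is
\[
\eta(v):=\lim_{\gamma^{-1}v\to0}\gamma A(\gamma^{-1}v).
\]
This depends neither on the sequence $T_n$ nor on $T_0$.

Such a sequence $T_n$ exists.
Indeed, if $\gamma_n^{-1}v\to0$, then $v\cdot\gamma_nL\to0$, while $|\gamma_nL|^2\ge L^2$.
Every accumulation point of $\gamma_nL/|\gamma_nL|$ is then a nef unit vector orthogonal to $v$, and so equals $v/|v|$.
We may take $T_n=|v|\,\gamma_nT_0/|\gamma_nL|$.

Thus $\eta(v)$ is the only element of $K$ with class $v$.
Since $K$ is invariant, (ii) holds on the irrational classes.

\smallskip
\emph{Rational points.}
Define $\eta$ at these points by (iii).
Suppose that $T_n\in K$, and that the classes $[T_n]$ are irrational or lie in $\bR_{>0}\Gamma L$, and converge to $(\lambda E,[\xi])$.
In the notation of Lemma~\ref{lem:reduction}, the elements $T_n'=b_n^{-1}g_{\xi_n}^{-1}T_n$ belong to $K$ and have classes $w_n$.
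So they are bounded in norm by Proposition~\ref{prop:bound}, and $[T_n']\cdot E=1$.
Proposition~\ref{prop:leading} gives
\[
T_n=b_ng_{\xi_n}T_n'
=\frac{b_n|\xi_n|^2}{2}\left(\frac{Q_E(\xi_n)}{|\xi_n|^2}+o(1)\right)
\longrightarrow\lambda\,\frac{Q_E(\xi)}{|\xi|^2}.
\]

\smallskip
\emph{Conclusion.}
Taking $T_n=s_n\gamma_nT_0$ in the two cases proves (iv).
Taking $T_n=\eta(v_n)$ shows that $\eta(v_n)\to\eta(z)$ whenever irrational classes $v_n$ converge to a point $z\in\bdy$.

This implies continuity.
Given a closed neighborhood $\mathcal N$ of $\eta(z)$, there is an open neighborhood $U$ of $z$ whose irrational points are mapped into $\mathcal N$.
Every point of $U$ is a limit of such points, so $\eta(U)\subset\mathcal N$.

Finally, choose $T_0$ to be a K\"ahler form, respectively a non-negative ample height.
Then every element of $K$ is positive, so (i) holds at the irrational points.
Both (i) and (ii) extend to all of $\bdy$ by continuity.
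\end{proof}

\subsection{Uniqueness}\label{ssec:uniqueness}

\begin{proposition}[Rigidity of irrational classes, after Sibony--Verbitsky]\label{prop:rigidity}
An irrational class $v\in\partial\Amp(X)$ contains at most one closed positive current.
\end{proposition}

\begin{proof}
Choose $A$ with values in smooth forms, and fix a K\"ahler form $\omega$.
A closed positive current $S$ with class in $V$ can be written as $A([S])+dd^c\phi_S$ with $\int_X\phi_S\,\dVol=0$.
Then $dd^c\phi_S\ge-C|[S]|\,\omega$.
The $\omega$-plurisubharmonic functions of mean zero form a bounded set in $L^1$ \cite[Prop.~8.5]{GZ}, so $\norm{\phi_S}_{L^1}\le C'|[S]|$.

If $S$ and $S'$ both have class $v$, the invariance of $\dVol$ gives
\[
\norm{\phi_S-\phi_{S'}}_{L^1}=\norm{\phi_{\gamma S}-\phi_{\gamma S'}}_{L^1}\le2C'|\gamma v|
\qquad\text{for all }\gamma\in\Gamma.
\]
Hence $S=S'$ by Lemma~\ref{lem:contraction}.
\end{proof}

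\begin{proof}[Proof of Theorems~\ref{thm:currents} and~\ref{thm:heights}]
The two settings of Theorem~\ref{thm:main} provide $\eta$ and $h^{can}$.
Uniqueness of $\eta$ follows from Proposition~\ref{prop:rigidity} and the density of the irrational points.

Let $h'$ be another map as in Theorem~\ref{thm:heights}.
Suppose that $v\in\partial\Amp(X)$ satisfies $\gamma v=\mu v$ with $\mu>1$.
Then $v$ is irrational, since $\gamma$ preserves primitive vectors.
The bounded function $\phi=h'(v)-h^{can}(v)$ satisfies $\gamma\phi=\mu\phi$, and so it vanishes.
By \S\ref{sssec:facts}(b) such $v$ are dense among the irrational classes, hence in $\bdy$.
Continuity at each $p\in X(\bar k)$ gives $h'=h^{can}$.
\end{proof}

\subsubsection{Comparison with earlier constructions}
If $\gamma v=\mu v$ with $\mu>1$, the last argument shows that $\eta(v)$ is the only $T\in Z$ of class $v$ with $\gamma T=\mu T$.
It is therefore Cantat's current \cite{Can}, respectively Silverman's height \cite{Sil}.

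At a rational ray, Proposition~\ref{prop:leading} gives $Q_E(\xi)=2\lim_nn^{-2}g_\xi^nT$ for $\xi\in\Lambda$ and $[T]\cdot E=1$.
For currents, this limit is the current-valued pairing of \cite[\S3.2]{FT} evaluated at $(\xi,\xi)$.
For heights, its value on a smooth fiber is the N\'eron--Tate height of the translation $g_\xi$, up to the choice of normalization.
So Theorem~\ref{thm:main}(iii) is the formula of \cite{FT} at the rational points.

\begin{thebibliography}{SSV}

\bibitem[Can]{Can} S.~Cantat, \emph{Dynamique des automorphismes des surfaces K3}, Acta Math. \textbf{187} (2001), 1--57.

\bibitem[CD]{CD} S.~Cantat and R.~Dujardin, \emph{Random dynamics on real and complex projective surfaces}, J. Reine Angew. Math. \textbf{802} (2023), 1--76.

\bibitem[Cao]{Cao} J.~Cao, \emph{The Archimedean height pairing for differential forms on degeneration of Riemann surfaces}, arXiv:2603.04802 (2026).

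\bibitem[FT]{FT} S.~Filip and V.~Tosatti, \emph{Canonical currents and heights for K3 surfaces}, Camb. J. Math. \textbf{11} (2023), 699--794; arXiv:2103.02095.

\bibitem[FO]{FO} X.~Fu and Z.~Ouyang, \emph{Rigid and nonrigid isotropic nef classes on K3 surfaces}, arXiv:2609.33632 (2026).

\bibitem[GZ]{GZ} V.~Guedj and A.~Zeriahi, \emph{Degenerate complex Monge--Amp\`ere equations}, EMS Tracts in Mathematics 26, European Mathematical Society, 2017.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Oxt]{Oxt} J.~C.~Oxtoby, \emph{Ergodic sets}, Bull. Amer. Math. Soc. \textbf{58} (1952), 116--136.

\bibitem[Rat]{Rat} J.~G.~Ratcliffe, \emph{Foundations of hyperbolic manifolds}, 2nd ed., Graduate Texts in Mathematics 149, Springer, 2006.

\bibitem[Ser]{Ser} J.-P.~Serre, \emph{Lectures on the Mordell--Weil theorem}, 3rd ed., Vieweg, 1997.

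\bibitem[SSV]{SSV} N.~Sibony, A.~Soldatenkov and M.~Verbitsky, \emph{Rigid currents on compact hyperk\"ahler manifolds}, arXiv:2303.11362.

\bibitem[Sil]{Sil} J.~H.~Silverman, \emph{Rational points on K3 surfaces: a new canonical height}, Invent. Math. \textbf{105} (1991), 347--373.

\bibitem[Ste]{Ste} H.~Sterk, \emph{Finiteness results for algebraic K3 surfaces}, Math. Z. \textbf{189} (1985), 507--513.

\bibitem[Tat]{Tat} J.~Tate, \emph{Variation of the canonical height of a point depending on a parameter}, Amer. J. Math. \textbf{105} (1983), 287--294.

\end{thebibliography}

\end{document}
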